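\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Johnson-Mehl cover times with impenetrable cells, and the Avrami law under shielding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let seeds arrive as a unit-intensity Poisson process in $\R^d\times(0,\infty)$, $d\ge2$. Each grows at its own random speed, or as a randomly oriented convex crystal, and cannot enter territory already claimed. The covered region is then not a Boolean model. We construct this process, and prove that it is unique for spherical growth. Let $a$ be the least possible speed, and let $\kappa=\omega_da^d/(d+1)$, where $\omega_d$ is the volume of the unit ball. If $a>0$, we show that the fraction of space uncovered at time $t$ is $\exp(-(\kappa+o(1))t^{d+1})$, contrary to the Kolmogorov-Avrami formula, and that $\kappa$ times the $(d+1)$th power of the cover time of a large window, suitably centred, is asymptotically Gumbel. We also determine the effect of the boundary for smooth domains and convex polytopes in every dimension. If instead the speeds are, say, uniform on $(0,1)$, a window of diameter $L$ takes time $\exp(\Theta(\sqrt{\log L}))$ to cover, as against a power of $\log L$ for interpenetrating cells.
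\end{abstract}

\section{Introduction}

In the \emph{Johnson-Mehl (J-M) model} of crystallization, seeds are born at the points of a Poisson process in space-time, and each seed born in unclaimed territory grows until it meets its neighbours. When all cells grow at the same speed, collisions can be ignored: the covered region is the union of the balls that the seeds would have produced in isolation. It is therefore a Boolean model. This observation gives the formula of Kolmogorov, Johnson, Mehl and Avrami \cite{Kol,JM,Avr} for the uncovered volume fraction. It also underlies the limit theorems of Chiu \cite{Chiu} and of Penrose and Higgs \cite{PH} for the time needed to cover a large window.

The observation fails when speeds vary from cell to cell, or when the cells are anisotropic and randomly oriented. A slow cell can then \emph{shield} a region from a fast one, which has to go round it and may be cut off altogether. Adding a seed can delay coverage. If one nevertheless lets the cells grow through each other, the uncovered fraction at time $t$ is
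\begin{equation}\label{e:KA}
\exp\big(-\omega_d\E[V^d]\,t^{d+1}/(d+1)\big),
\end{equation}
where $V$ is the speed of a typical cell in a fixed direction. Penrose and Higgs \cite[Section 2.1]{PH} point out that Chiu's treatment of random speeds appears to need such interpenetration, as would their own methods. Bhattacharjee, Molchanov and Turin \cite{BMT} also allow it. They note that this rules out applications to crystallization, and that a more natural model creates chains of influence which are hard to control.

Shielding has long been studied in materials science. There are calculations in one dimension \cite{ABK,WB}, and simulations and approximate formulae in higher dimensions \cite{Ale,PG,Kooi}. The idea of comparing with growth at the slowest speed belongs to that literature. The tessellation formed by finitely many impenetrable crystals in the plane was introduced to computational geometry by Schaudt and Drysdale \cite{SD}. Central limit theorems for counts of seeds in related models with random speeds are given in \cite{BMT,TY}. For $d\ge2$ we know of no earlier rigorous determination of the decay rate of the uncovered fraction under shielding, or of the asymptotics of the cover time.

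Here we answer both questions. If speeds are bounded away from zero, the factor $\E[V^d]$ in \eqref{e:KA} must be replaced at large times by $a^d$, where $a$ is the least possible speed, however rarely speeds near $a$ occur. For randomly oriented cubes in $\R^3$ this multiplies the exponent by $\pi/6$. The cover time therefore changes at leading order. We show that it still has Gumbel fluctuations, although no formula is available for the probability of a hole. When seeds are restricted to the window, boundary effects of the kind found in \cite{PH} appear. We treat smooth domains and all convex polytopes, including the cube in $d\ge3$, which was left open in \cite{PH}.

If arbitrarily small speeds are possible, the change is greater. A location can then be protected by nested walls of slower and slower cells, and the cover time exceeds every power of the logarithm of the window size.

\section{Statement of results}

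Fix $d\ge2$. We write $o$ for the origin, $B(x,r)$ for a closed Euclidean ball, $|\cdot|$ for volume in the appropriate dimension, and $\omega_d:=|B(o,1)|$. The letters $c,c'$ denote positive constants which may change from line to line.

Let $K$ be a random compact convex subset of $B(o,1)$, with $o$ in its interior and with a rotation-invariant distribution. (Any other deterministic bound on $K$ reduces to this one by a change of units.) For a fixed unit vector $e$, put
\[
V:=\max\{v:ve\in K\},\qquad a:=\operatorname{ess\,inf}V,\qquad \kappa:=\omega_da^d/(d+1).
\]
Then $B(o,a)\subset K$ almost surely. The main examples are \emph{spherical growth}, where $K=B(o,V)$, and a uniformly rotated copy of a fixed convex body.

For Borel $\Omega\subset\R^d$, let $\cH_{\rho,\Omega}=\{(x_i,s_i,K_i)\}$ be a Poisson process of intensity $\rho$ in $\Omega\times(0,\infty)$, marked by independent copies of $K$. We call its points \emph{seeds}. In isolation, seed $i$ would occupy $x_i+(t-s_i)K_i$ at time $t\ge s_i$. For spherical growth we write $v_i$ for the radius of $K_i$.

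\subsection{The impenetrable Johnson-Mehl model}

A path $\gamma$ has \emph{velocity in} a convex set $K'$ if $\gamma(s')-\gamma(s)\in(s'-s)K'$ whenever $s<s'$. An \emph{$i$-path} is a path $\gamma:[s_i,t]\to\R^d$ with $\gamma(s_i)=x_i$ and velocity in $K_i$.

We describe the process by the time $\Xi(x)$ at which each location $x$ is claimed. Given a continuous $\Xi:\R^d\to[0,\infty]$, define the \emph{cell} $C_i$ to be the set of endpoints of those $i$-paths that satisfy $\Xi(\gamma(s))=s$ throughout. Such a path never enters territory claimed earlier, and a seed born in such territory has an empty cell. We call $\Xi$ a \emph{growth field} if:
\begin{itemize}
\item[(G1)] $\Xi(x_i)\le s_i$ for every seed $i$;
\item[(G2)] every $x$ with $\Xi(x)<\infty$ lies in some cell;
\item[(G3)] for each such $x$ and all small enough $h>0$, we have $\Xi(x+hw)\le\Xi(x)+h$ for all $w\in\bigcap_{i:x\in C_i}K_i$.
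\end{itemize}
The last condition says that growth does not pause.

To construct growth fields we let cells penetrate each other briefly, and then remove this allowance. For $\theta\in(0,1)$, Lemma \ref{l:theta} shows that exactly one function $\Xi^\theta$ satisfies
\begin{equation}\label{e:theta}
\Xi^\theta(x)=\inf\left\{t:\begin{array}{l}\text{for some $i$, some $i$-path has $\gamma(t)=x$}\\ \text{and $\Xi^\theta(\gamma(s))\ge\theta s$ for all $s\in[s_i,t]$}\end{array}\right\}.
\end{equation}
We write $\Xi^\theta_{\rho,\Omega}$ when the seeds are $\cH_{\rho,\Omega}$. Convergence of fields means locally uniform convergence of $\Xi\wedge t$ for every $t$. An \emph{impenetrable J-M field with seeds in $\Omega$} is a random field $\Xi$ such that $(\cH_{1,\Omega},\Xi)$ is the limit in distribution of $(\cH_{1,\Omega},\Xi^\theta_{1,\Omega})$ along some sequence $\theta\uparrow1$.

\begin{theo}[Existence and uniqueness]\label{t:exist}
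(i) Impenetrable J-M fields exist. Each is almost surely a growth field and, at almost every $x$ with $\Xi(x)<\infty$, satisfies
\begin{equation}\label{e:eik}
\max_{w\in K_i}\langle w,\nabla\Xi(x)\rangle=1\quad\text{for some $i$ with $x\in C_i$.}
\end{equation}
(ii) For spherical growth, $\cH_{1,\Omega}$ almost surely has exactly one growth field, and its cells overlap only in sets of zero volume.
\end{theo}

Equation \eqref{e:eik} says that the front advances at the normal speed of the cell being formed. For non-spherical growth we do not prove uniqueness, but the results below hold for every choice of impenetrable J-M field.

Given compact $A\subset\R^d$ and $L>0$, let $A_L:=\{Lx:x\in A\}$. Following \cite{PH}, we denote the cover time $\max_{A_L}\Xi$ by $\tilde\tau_L$ when the seeds lie in $\R^d$, and by $\tau_L$ when they lie in $A_L$ (the \emph{restricted} model, in which cells may still leave $A_L$). With seeds in $\R^d$, the uncovered fraction is $q(t):=\Pr[\Xi(o)>t]$.

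\subsection{Results for speeds bounded away from zero}

For second-order estimates we use the condition
\begin{equation}\label{e:reg}
\Pr[V\le a+\eps]\ge\eps^p\quad\text{for some $p>0$ and all small $\eps>0$.}
\end{equation}
It holds if $V$ is uniform on an interval or takes finitely many values. It also holds for every uniformly rotated convex body, since the radial function of such a body is Lipschitz.

\begin{theo}[The Avrami law under shielding]\label{t:tail}
Suppose $a>0$, and write $q(t)=\exp(-\kappa t^{d+1}-\Delta(t))$. Then $0\le\Delta(t)=o(t^{d+1})$ as $t\to\infty$. If $V$ is not constant and \eqref{e:reg} holds, then for large $t$,
\begin{equation}\label{e:surface}
c\,t^{d-1}\le\Delta(t)\le c'\,t^{d-1}\log t.
\end{equation}
\end{theo}

\begin{theo}[Unrestricted cover time]\label{t:unres}
Suppose $a>0$ and $A$ is compact and Riemann measurable with $|A|>0$. There are constants $b_L\sim d\log L$ such that
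\[
\lim_{L\to\infty}\Pr[\kappa\tilde\tau_L^{d+1}-b_L\le\beta]=\exp(-e^{-\beta}),\qquad\beta\in\R.
\]
If $V$ is not constant and \eqref{e:reg} holds, then
\begin{equation}\label{e:bL}
b_L=d\log L-(\log L)^{(d-1)/(d+1)+o(1)}.
\end{equation}
\end{theo}

For the restricted model, suppose $A$ is the closure of its interior, and either is a convex polytope or has a $C^2$ boundary. In the first case its \emph{faces} are the usual ones, including $A$ itself. In the second they are $A$ and $\partial A$. A face $F$ has a dimension $j_F$ and a tangent cone $H_F$, which occupies a proportion $\alpha_F$ of the unit ball. Thus $\alpha_A=1$, and $\alpha_{\partial A}=1/2$ in the smooth case. Put
\[
m:=\max_F\,(j_F/\alpha_F),\qquad J:=\{j_F:j_F/\alpha_F=m\}.
\]

\begin{theo}[Restricted cover time]\label{t:res}
Suppose $a>0$ and $A$ is as just described. There are constants $b_L\sim m\log L$, and weights $w_{L,j}\ge0$ with $\sum_{j\in J}w_{L,j}=1$, such that
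\begin{equation}\label{e:main}
\lim_{L\to\infty}\ \sup_{\beta\in\R}\Big|\Pr[\kappa\tau_L^{d+1}-b_L\le\beta]-\exp\Big(-\sum_{j\in J}w_{L,j}e^{-j\beta/m}\Big)\Big|=0.
\end{equation}
\end{theo}

\begin{remk}
For a smooth boundary, $m=2(d-1)$. If $d\ge3$ then $J=\{d-1\}$, and the limit is twice a standard Gumbel variable. If $d=2$ then $J=\{1,2\}$, and the approximating law is a two-component extreme value distribution. For $V\equiv1$ this agrees with \cite{PH}. For the cube we have $\alpha_F=2^{j_F-d}$, so $m=2^{d-1}$ and $J=\{1,2\}$ in every dimension.
\end{remk}

\begin{remk}
We have no closed form for $b_L$, and when $J$ has more than one element we do not show that the weights converge. By \eqref{e:bL}, the usual form $c\log L+c'\log\log L+O(1)$ of the centring is in general wrong for impenetrable cells.
\end{remk}

\subsection{Results for arbitrarily slow cells}

\begin{theo}\label{t:slow}
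Suppose growth is spherical and $\Pr[V\le v]=\Theta(v^p)$ as $v\downarrow0$, for some $p>0$. Then $-\log q(t)=\Theta((\log t)^2)$ as $t\to\infty$. Moreover there are $c,c'>0$ such that, for compact $A$ with nonempty interior,
\[
\lim_{L\to\infty}\Pr\Big[e^{c\sqrt{\log L}}\le\tilde\tau_L\le e^{c'\sqrt{\log L}}\Big]=1.
\]
\end{theo}

With the same speeds and interpenetrating cells, the coverage theorem of Janson \cite{Jan} gives a cover time of order $(\log L)^{1/(d+1)}$.

\subsection{Strategy of proof}

Section \ref{s:constr} constructs the model. For uniqueness we introduce the seeds in order of increasing speed, each treating the slower ones as moving obstacles.

Section \ref{s:pos} treats $a>0$. For $o$ to be uncovered at time $t$, a space-time cone of volume $\kappa t^{d+1}$ must contain no seeds. Conversely, a wall of slow cells can protect this cone at a smaller cost. This determines the probability of a hole only up to a factor $\exp(o(t^{d+1}))$, which is too crude for a limit law. However, it is accurate enough to give a law of large numbers for the number of seeds near a hole. Since a change of time is equivalent to a change of intensity, a likelihood ratio then gives sharp asymptotics for \emph{ratios} of hole probabilities (Lemma \ref{l:ratio}). We combine these with the classical method of independent blocks \cite{LLR}, handling the interior and the faces separately as in \cite{PH}.

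Section \ref{s:slow} treats $a=0$. The main step is a deterministic estimate, showing that $N$ slow cells can delay coverage by a factor at most exponential in $N$.

\section{Construction of the model}\label{s:constr}

\subsection{Preliminaries}

Let $D(x,t):=\{(y,s):s\ge0,\ \|y-x\|\le t-s\}$. The graph of any $i$-path reaching $x$ by time $t$ lies in $D(x,t)$. Call a path \emph{admissible} if it satisfies the constraint in \eqref{e:theta}. Say that seed $i$ \emph{owns} $x$ if $\Xi^\theta(x)$ is finite and equals the infimum in \eqref{e:theta} over $i$-paths alone. Bounded sets in space-time contain finitely many seeds, so every $x$ with $\Xi^\theta(x)<\infty$ has an owner.

\begin{lemm}[The approximating fields]\label{l:theta}
Equation \eqref{e:theta} has a unique solution. It commutes with rigid motions of space and dilations of space-time, satisfies (G1), and has the following properties.

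(a) $\Xi^\theta(x)\wedge t$ is determined by the seeds in $D(x,t)$.

(b) Let $h>0$. Suppose $w\in K_i$ for every $i$ owning a point $y$ of the segment $[x,x+hw]$ with $\Xi^\theta(y)\le\Xi^\theta(x)+h$. Then $\Xi^\theta(x+hw)\le\Xi^\theta(x)+h$.

(c) On each ball, $\Xi^\theta\wedge t$ is Lipschitz with a constant that does not depend on $\theta$. If $a>0$, then $\Xi^\theta$ is $(1/a)$-Lipschitz.
\end{lemm}

\begin{proof}
Let $\Phi\phi$ be the right side of \eqref{e:theta} with a function $\phi$ in place of $\Xi^\theta$. Whether $\Phi\phi(x)<t$ is decided by the seeds in $D(x,t)$ and the statements `$\phi(y)<\theta s$' for $(y,s)\in D(x,t)$. Also $D(y,\theta s)\subset D(x,t)$ for such $(y,s)$. By induction on $n$, if $D(x,t)$ contains no seed born before time $\theta^{n-1}t$, then the seeds in $D(x,t)$ decide whether $\Phi^n\phi(x)<t$, regardless of $\phi$. So on bounded sets $(\Phi^n\phi)\wedge t$ is eventually independent of both $n$ and $\phi$. This gives existence, uniqueness and (a). The symmetries follow from uniqueness. For (G1), either $\Xi^\theta(x_i)<\theta s_i$ or the $i$-path of duration zero is admissible.

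For (b), assume $\Xi^\theta(x)<\infty$ and set $\mu:=\inf_{0\le r\le h}(\Xi^\theta(x+rw)-r)$. Given $\eps>0$, choose $r$ for which $\Xi^\theta(x+rw)-r$ is less than $\mu+\eps$ and at most $\Xi^\theta(x)$. An owner of $x+rw$ has an admissible path arriving there before time $\mu+r+\eps$. Continue this path with velocity $w$. For $r'\in[r,h]$ it reaches $x+r'w$ before time
\[
\mu+r'+\eps\le\Xi^\theta(x+r'w)+\eps\le\Xi^\theta(x+r'w)/\theta.
\]
The last inequality holds for small $\eps$, because $\Xi^\theta(y)\ge\min_i(s_i+\|y-x_i\|)$ is bounded away from zero on the segment. So the longer path is admissible, and (b) follows.

For (c), only finitely many seeds can reach a given ball by time $t$, and their shapes contain a common ball about $o$. Apply (b) with $w$ in that ball, or with $w\in B(o,a)$.
\end{proof}

The field $\Xi^\theta$ depends measurably on the seeds. Indeed, by (a) we need only consider finite configurations. For these, $\Phi\phi(x)$ is jointly lower semicontinuous in the seeds, the continuous function $\phi$ and the point $x$, so the solution map has a Borel graph.

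\begin{lemm}[Blocking lemma]\label{l:block}
Let $\Xi$ be a growth field, and let $\gamma:[s,t]\to\R^d$ have velocity in $K'$, with $\Xi(\gamma(s))\le s$ and $\Xi(\gamma(t))>t$. Then there are $u\in[s,t)$ and a seed $j$ such that $\Xi(\gamma(u))=u$, $\gamma(u)\in C_j$ and $K'\not\subset K_j$. In particular, if $a>0$ then $\Xi$ is $(1/a)$-Lipschitz.
\end{lemm}

\begin{proof}
Take the last $u$ with $\Xi(\gamma(u))\le u$, and apply (G3) at $\gamma(u)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:exist}}

\begin{proof}[Proof of (i)]
Fix the seeds, and suppose $\Xi^{\theta_n}\to\Xi$ with $\theta_n\uparrow1$. Clearly (G1) holds. Suppose seed $i$ owns $y_n$ for $\Xi^{\theta_n}$, where $y_n\to y$ and $\Xi(y)<\infty$. Admissible paths satisfy $\theta_ns\le\Xi^{\theta_n}(\gamma(s))\le s$. Applying the Arzel\`a-Ascoli theorem to nearly optimal paths shows that $y\in C_i$. Passing to a subsequence with a fixed owner gives (G2).

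Let $\Xi(x)<\infty$. The sets $C_i\cap\{\Xi\le t\}$ are compact and form a locally finite family. So there is a closed ball $U$ about $x$, on which $\Xi$ is bounded, that meets only cells containing $x$. By the previous paragraph, for large $n$ every owner $i$ of a point of $U$ has $x\in C_i$. Lemma \ref{l:theta}(b) now gives (G3).

By Rademacher's theorem it suffices to prove \eqref{e:eik} at a point $x$ of differentiability which is not a seed location. Following the path by which $C_i$ reaches $x$ shows that the maximum is at least $1$ whenever $x\in C_i$. For the converse we use the stability argument for viscosity solutions. There is a $C^1$ function $\psi$ such that $\Xi-\psi$ has a strict local minimum at $x$ \cite[Section 10.1]{Ev}. Then $\Xi^{\theta_n}-\psi$ has local minima at points $y_n\to x$. Along a subsequence these have a common owner $i$, and $x\in C_i$. Since $\theta_n<1$, nearly optimal paths to $y_n$ remain admissible when continued briefly with any velocity $w\in K_i$. Thus $\Xi^{\theta_n}(y_n+hw)\le\Xi^{\theta_n}(y_n)+h$ for small $h$, and so $\langle w,\nabla\psi(y_n)\rangle\le1$. Letting $n\to\infty$ gives \eqref{e:eik}.

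Now let the seeds be $\cH:=\cH_{1,\Omega}$. By Lemma \ref{l:theta}(c), the pairs $(\cH,\Xi^\theta)$ are tight. Suppose $(\cH,\Xi^{\theta_k})$ converges in distribution to $(\cH,\Xi)$. In a bounded metric on fields, let $g_n(\cH,\phi)$ be the distance from $\phi$ to the set $\{\Xi^{\theta_k}:k\ge n\}$ generated by $\cH$. This is measurable in $\cH$ and continuous in $\phi$. Since the law of $\cH$ is fixed, Lusin's theorem gives $\E g_n(\cH,\Xi)=\lim_k\E g_n(\cH,\Xi^{\theta_k})=0$. So $\Xi$ is almost surely a limit point of the fields $\Xi^{\theta_k}$ generated by its own seeds, and the preceding argument applies.
\end{proof}

When $\Omega=\R^d$, the limit $\Xi$ is stationary, and the restrictions of $\Xi\wedge t$ to sets at mutual distances greater than $2t$ are independent. Both properties are inherited from $\Xi^\theta$.

\begin{proof}[Proof of (ii)]
Fix $n\in\N$. Label the seeds in $B(o,n)\times(0,n]$ so that $v_1\le\dots\le v_N$, breaking ties by position. Given the positions and speeds, the birth times are independent and uniform.

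Set $\phi_0\equiv\infty$. Given $\phi_{k-1}$, let $g_k^+(x,u)$ be the infimum of the arrival times at $x$ of paths which leave $x_k$ at time $u$, have speed at most $v_k$, and satisfy $\phi_{k-1}(\gamma(s))>s$ throughout. Define $g_k^-$ in the same way with $\ge$ in place of $>$. Put
\[
\phi_k^\pm:=\phi_{k-1}\wedge g_k^\pm(\cdot,s_k),\qquad\phi_k:=\phi_k^+.
\]
By induction both $\phi_k^\pm$ are $(1/v_1)$-Lipschitz. Indeed, if we continue a path along a segment at speed $v_1$, then either the constraint continues to hold, or $\phi_{k-1}(\gamma(s))\le s$ at some point and we use the Lipschitz bound for $\phi_{k-1}$ from there.

Running a path earlier by $\eps>0$ shows that
\begin{equation}\label{e:shift}
g_k^-(x,u-\eps)\le g_k^+(x,u-\eps)\le g_k^-(x,u)-\eps.
\end{equation}
So $g_k^\pm(x,\cdot)$ are monotone, and agree outside a countable set. They do not involve $s_k$. Hence almost surely $\phi_k^-=\phi_k^+$ at all rational points, and therefore everywhere. Assume this holds for every $k$.

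Let $\Xi$ be any growth field and put $D:=D(o,n)$. We show by induction that:
\begin{itemize}
\item[(A$_k$)] if $(x,s)\in D$ and $\phi_k(x)<s$, then $\Xi(x)<s$;
\item[(B$_k$)] if $(x,\Xi(x))\in D$ and $x\in C_1\cup\dots\cup C_k$, then $\phi_k(x)\le\Xi(x)$.
\end{itemize}
Both are vacuous for $k=0$. For (A$_k$), we may suppose that a $k$-path with $\phi_{k-1}(\gamma(u))>u$ throughout reaches $x$ at a time $t<s$. If $\Xi(x)>t$, Lemma \ref{l:block} gives a point $\gamma(u)\in C_j$ with $\Xi(\gamma(u))=u$ and $v_j<v_k$. Seed $j$ lies in $D$, so $j<k$, and this contradicts (B$_{k-1}$). For (B$_k$), we may suppose $x\in C_k$. By (A$_{k-1}$), the path by which $C_k$ reaches $x$ has $\phi_{k-1}(\gamma(u))\ge u$ throughout. Hence
\begin{equation}\label{e:weak}
\Xi(x)\ge g_k^-(x,s_k)\ge\phi_k^-(x)=\phi_k(x).
\end{equation}

By (A$_N$), (B$_N$) and (G2), for $(x,s)\in D$ we have $\Xi(x)<s$ exactly when $\phi_N(x)<s$. Since $n$ is arbitrary, $\Xi$ is unique.

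Finally, suppose $x\in C_j\cap C_k$ with $j<k$ and $(x,\Xi(x))\in D$. Then (A$_k$), (B$_{k-1}$) and \eqref{e:weak} force $g_k^-(x,s_k)=\phi_{k-1}(x)<\infty$. By \eqref{e:shift}, for fixed $x$ this holds for at most one value of $s_k$. Fubini's theorem completes the proof.
\end{proof}

\section{Proof of Theorems \ref{t:tail}, \ref{t:unres} and \ref{t:res}}\label{s:pos}

In this section $a>0$. Dividing space and time by $t$ turns time $t$ at intensity $1$ into time $1$ at intensity $\rho=t^{d+1}$, and we mostly work on this scale. By Lemma \ref{l:theta}(a), whether $\Xi^\theta(x)>1$ depends only on the seeds in $B(x,2)\times(0,2]$.

\subsection{Coverage by seeds in a cone}

Let $H$ be a closed convex cone with apex $o$ and $\alpha:=|H\cap B(o,1)|/\omega_d>0$. Let $X\subset H$ be compact with $o\in X$, and put
\[
f(\rho):=\Pr\big[\max_X\Xi^\theta_{\rho,H}>1\big].
\]
In the next two lemmas, $\rho\to\infty$ and $\theta\uparrow1$ in an arbitrary manner.

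\begin{lemm}[Probability of a hole]\label{l:hole}
We have $f(\rho)=\exp(-(\alpha\kappa+o(1))\rho)$.
\end{lemm}

\begin{proof}
Let $\eps\in(0,1)$, and take a finite $a\eps$-dense subset of $X$. If the field exceeds $1$ somewhere on $X$, it exceeds $1-\eps$ at some point $z$ of this subset. By (G1) and the Lipschitz property, there is then no seed in
\begin{equation}\label{e:Sz}
S_z:=\{(y,s):y\in z+H,\ 0<s\le1-\eps-\|y-z\|/a\}.
\end{equation}
Since $z+H\subset H$ and $|S_z|=\alpha\kappa(1-\eps)^{d+1}$, this gives the upper bound on $f$.

For the lower bound, call seed $i$ \emph{harmful} if some $i$-path reaches $o$ by time $1$, and \emph{harmless} otherwise. The two kinds form independent Poisson processes. A seed at $x$ is harmless with probability at least $\Pr[V\le\|x\|]$, which is positive when $\|x\|>a$. So with probability tending to one, every point of the compact set $\{y\in H:a\le\|y\|\le1\}$ is within $a\eps$ of a harmless seed born by time $\eps$. In that case, wherever the harmful seeds lie, the Lipschitz property gives
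\[
\Xi^\theta_{\rho,H}(y)\le\psi(y):=2\eps+(1-\|y\|/a)^+,\qquad y\in H\cap B(o,1).
\]
With probability at least $\exp(-\rho(\alpha\kappa+2\eps\omega_d)/\theta)$, there is no harmful seed in $\{(y,s):y\in H\cap B(o,1),\ \theta s\le\psi(y)\}$. If both events occur, every harmful seed has $\Xi^\theta_{\rho,H}(x_i)<\theta s_i$, and so has no admissible path. Hence $\Xi^\theta_{\rho,H}(o)>1$.
\end{proof}

\begin{lemm}[Ratio limit]\label{l:ratio}
For fixed $h\in\R$, we have $f(\rho+h)/f(\rho)\to e^{-\alpha\kappa h}$.
\end{lemm}

\begin{proof}
The event $E$ defining $f$ depends only on the seeds in $Z:=\{y\in H:\dist(y,X)\le2\}\times(0,2]$. Let $N$ be their number and $\Pr_\rho$ their law at intensity $\rho$. Given $\delta>0$, set
\[
G:=\big\{\big|N/\rho-(|Z|-\alpha\kappa)\big|\le\delta\big\}.
\]
Let $\rho'\in\{\rho,\rho+h\}$. Under $\Pr_{\rho'}$, given that $S_z$ contains no seed, $N$ is Poisson with mean $\rho'(|Z|-|S_z|)$. If $\alpha\kappa-|S_z|\le\delta/2$, the conditional probability of $G^c$ is therefore at most $e^{-c\rho}$ for large $\rho$, where $c$ depends only on $\delta$ and $|Z|$. Choose $\eps$ in \eqref{e:Sz} so that $\alpha\kappa-|S_z|\le(\delta\wedge c)/2$. Summing over $z$ and using Lemma \ref{l:hole}, we get
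\[
\Pr_{\rho'}[E\setminus G]=O\big(e^{-(\alpha\kappa+c/2)\rho}\big)=o(\Pr_{\rho'}[E]).
\]
On $G$, the density of $\Pr_{\rho+h}$ with respect to $\Pr_\rho$ is
\[
(1+h/\rho)^Ne^{-h|Z|}=\exp(-\alpha\kappa h+O(\delta)+o(1)).
\]
Integrate this over $E\cap G$, and then let $\delta\downarrow0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:tail}}

If $\Xi(o)>t$, there is no seed in the cone $\{(y,s):\|y\|\le a(t-s)\}$. Its volume is $\kappa t^{d+1}$, so $\Delta\ge0$. The proof of the lower bound in Lemma \ref{l:hole} applies to any growth field, with $\theta=1$, by (G1), (G2) and Lemma \ref{l:block}. Hence $\Delta(t)=o(t^{d+1})$.

\emph{Lower bound in \eqref{e:surface}.} Choose $v>a$ with $\Pr[V\ge v]>0$, and put $\eps:=(v-a)/4$. Take at least $ct^{d-1}$ points $z$ with $\|z\|=at+\eps$, at mutual distances greater than $6$. Let $E_z$ be the event that $B(z,3)\times(0,1]$ contains exactly one seed $i$, and that
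\[
\|x_i-z\|<\eps,\qquad s_i\le\eps,\qquad -vx_i/\|x_i\|\in K_i.
\]
Given that the cone is empty, these events are independent, with probabilities bounded away from zero.

On $E_z$, follow the $i$-path heading for $o$ at speed $v$ until time $1$. No other cell can meet it by then, so by Lemma \ref{l:block} its endpoint $y$ has $\Xi(y)\le1$. Also $\|y\|\le at+3\eps-v<a(t-1)$, so $\Xi(o)<t$. Therefore $q(t)\le\exp(-\kappa t^{d+1}-ct^{d-1})$.

\emph{Upper bound in \eqref{e:surface}.} Now call a seed harmful if one of its paths reaches $o$ by time $t$. Let $S:=\partial B(o,at)$, and take a maximal $1$-separated subset of $S$. For each of its $O(t^{d-1})$ points $z$, ask for a seed with
\[
\|x_i-z\|\le3/t,\qquad\|x_i\|\ge at+1/t,\qquad s_i\le1/t,
\]
whose speed in the direction of $o$ is at most $a+t^{-2}$. Such seeds are harmless. By \eqref{e:reg}, all are present with probability at least $\exp(-O(t^{d-1}\log t))$.

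Suppose they are. If $\|y\|=at-r$ with $r\ge0$, and $z$ is within distance $1$ of the radial projection of $y$ on $S$, then $\|y-z\|^2\le r^2+1$. Hence $\Xi(y)\le r/a+c/(1+r)$. A seed whose cell contains $o$ has $s_i=\Xi(x_i)$, and if it lies outside $S$ its path crosses $S$ by time $c$. It therefore belongs to
\[
\Big\{(y,s):r:=at-\|y\|\ge0,\ s\le\frac ra+\frac c{1+r}\Big\}\cup\{(y,s):at\le\|y\|\le at+c,\ s\le c\}.
\]
This set has volume $\kappa t^{d+1}+O(t^{d-1}\log t)$. If it contains no harmful seed then $\Xi(o)>t$. Since harmful and harmless seeds are independent, the result follows. \qed

\subsection{Reduction to independent blocks}

We treat Theorems \ref{t:unres} and \ref{t:res} together. In the unrestricted case we regard $A$ as the only face, so that $m=d$ and $J=\{d\}$. Given $\lambda>0$, let $\Omega$ be $\R^d$ in that case and $A_\lambda$ otherwise.

For a face $F$ of dimension $j$, choose coordinates in which $H_F$ is invariant under translations of the first $j$ coordinates. With a constant $r=r(A)\ge4$ chosen below, put
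\[
X_{F,R}:=[-R/2,R/2]^j\times\{y\in\R^{d-j}:\|y\|\le r\}.
\]
Let $f_{F,R}$ be the function $f$ for $H=H_F$ and $X=X_{F,R}\cap H_F$, and set
\begin{equation}\label{e:Lambda}
\Lambda:=\sum_{F:j_F\ge1}|F|\,(\lambda/R)^{j_F}f_{F,R}(\rho).
\end{equation}

\begin{lemm}[Block approximation]\label{l:blocks}
There is $c=c(A)$ such that the following holds for each large fixed $R$. Suppose $\lambda,\rho\to\infty$ and $\theta\uparrow1$, with $\rho=O(\log\lambda)$ and $\Lambda$ bounded. Then
\[
\Big|\Pr\big[\max_{A_\lambda}\Xi^\theta_{\rho,\Omega}\le1\big]-e^{-\Lambda}\Big|\le c\Lambda/R+o(1).
\]
\end{lemm}

\begin{proof}
Call a set \emph{bad} if the field exceeds $1$ somewhere on its intersection with $A_\lambda$. Sets at mutual distances greater than $4$ are bad independently.

\emph{Step 1: curved boundaries.} Suppose $F=\partial A$ is smooth. Let $X$ be a copy of $X_{F,R}$ centred on $\partial A_\lambda$ and aligned with the tangent hyperplane there. We claim that, uniformly in the centre and for any fixed $R>0$,
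\begin{equation}\label{e:curved}
\Pr[X\text{ is bad}]\sim f_{F,R}(\rho).
\end{equation}
In local coordinates, within distance $2$ of $X$ we have $H^+\subset A_\lambda\subset H^-$, where $H^\pm:=\{y:y_d\ge\pm\delta\}$ and $\delta=O(1/\lambda)$. For $\Omega'$ any of these three sets, let $E(\Omega')$ be the event that $\Xi^\theta_{\rho,\Omega'}$ exceeds $1$ somewhere on $X\cap\Omega'$. We use restrictions of a single Poisson process.

Unless a seed is born in $H^-\setminus H^+$ by time $2$ and within distance $2$ of $X$, the event $E(H^+)$ implies $E(A_\lambda)$, which implies $E(H^-)$. Such a seed exists with probability $O(\rho/\lambda)$. Each of the three events also forces one of boundedly many sets $S_z$, with $z\in X\cap H^+$, to contain no seed, and that is independent of the seeds in $H^-\setminus H^+$. So the implications fail with probability
\[
O(\rho/\lambda)\exp\big(-(1-\eps)^{d+1}\kappa\rho/2\big).
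\]
For small $\eps$ this is $o(f_{F,R})$, by Lemma \ref{l:hole} and the assumption $\rho=O(\log\lambda)$.

After a translation, $E(H^\pm)$ is the event defining $f_{F,R}$ with $r\mp\delta$ in place of $r$. This change matters only if the field exceeds $1$ in a bounded set of points at height at least $3$. By Lemma \ref{l:hole} with $H=\R^d$, that has probability at most $e^{-(\kappa+o(1))\rho}=o(f_{F,R})$. This proves \eqref{e:curved}.

\emph{Step 2: unit balls.} We assign to each $x\in A_\lambda$ a face $F$, its \emph{type}, such that
\begin{equation}\label{e:type}
\dist(x,\lambda F)\le r-1,\qquad\Pr[B(x,1)\text{ is bad}]\le2f_{F,2}(\rho).
\end{equation}
In the unrestricted case take $F=A$. In the smooth case take $F=\partial A$ if $\dist(x,\partial A_\lambda)\le3$, using \eqref{e:curved}, and $F=A$ otherwise.

For a polytope, let $F$ be the intersection of those facets whose hyperplanes, after dilation by $\lambda$, meet $B(x,3)$. If there are none, let $F=A$. By compactness $F$ is nonempty for large $\lambda$. The sum of the distances to these hyperplanes is affine on $A$ and vanishes exactly on $F$. It is therefore at least a constant times $\dist(\cdot,F)$, as one sees by checking the vertices. This gives the first part of \eqref{e:type} for a suitable $r$. Within $B(x,3)$, the set $A_\lambda$ agrees with its tangent cone along $\lambda F$, which gives the second part.

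\emph{Step 3: the blocks.} For $F=A$, or $F$ a polytopal face with $j_F\ge1$, centre copies of $X_{F,R}$ at the points of a cubic grid of spacing $R+6$ in $\lambda F$. Omit grid points within distance $\sqrt\lambda$ of the relative boundary of $\lambda F$.

For smooth $F=\partial A$, use Vitali's covering theorem to choose finitely many disjoint closed patches which leave out area at most $1/R$, each being the graph over a $(d-1)$-cube of a function with gradient at most $R^{-2}$. Dilate the patches by $\lambda$, lay the same grid in their base cubes, and centre tangential copies of $X_{F,R}$ at the points above the grid. The projection of each copy differs from the corresponding cube of side $R$ by a distance $O(1/R)$.

Call all these copies \emph{blocks}. For large $\lambda$ they are at mutual distances greater than $4$, and the number belonging to $F$ is $(1+O(1/R))|F|(\lambda/R)^{j_F}$. Here and below, implied constants depend only on $A$. Each of these is bad with probability asymptotic to $f_{F,R}$, which tends to zero. Hence no block is bad with probability $e^{-\Lambda}+O(\Lambda/R)+o(1)$.

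\emph{Step 4: the remainder.} Let $j:=j_F\ge1$. Points of type $F$ outside the blocks lie within a bounded distance of the gaps in the grid, or of the omitted parts of $\lambda F$. For large $\lambda$ they can be covered by $O(\lambda^j/R)$ unit balls with centres of type $F$. Also $X_{F,R}$ contains at least $cR^j$ translates of $X_{F,2}$ at mutual distances greater than $4$, so eventually $f_{F,2}=O(R^{-j}f_{F,R})$. By \eqref{e:type}, the probability that any of these balls is bad is $O(\Lambda/R)$. Finally, the points whose type is a vertex are covered by $O(1)$ unit balls, each of which is bad with probability $o(1)$.
\end{proof}

\subsection{Proof of Theorems \ref{t:unres} and \ref{t:res}}

Write $\tau$ for the cover time in question. The maximum over $A_L$ is a continuous functional of the field. So we can choose $\theta=\theta(L)>1-1/L$ such that the law of $\kappa\tau^{d+1}$ is within L\'evy distance $1/L$ of its counterpart for $\Xi^\theta$. The distribution functions subtracted in \eqref{e:main} are uniformly equicontinuous, so it suffices to prove \eqref{e:main} for $\Xi^{\theta(L)}$.

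By scaling, $\Pr[\tau^{d+1}\le\rho]$ is then the probability in Lemma \ref{l:blocks}, with $\lambda=L\rho^{-1/(d+1)}$. Fix a large $R$, and write $\Lambda_L(\rho)$ for \eqref{e:Lambda} with this $\lambda$. It is continuous in $\rho$. If $\kappa\rho\sim u\log L$ with $u>0$, then by Lemma \ref{l:hole} its term for the face $F$ is
\[
L^{j_F-u\alpha_F+o(1)}.
\]
Thus $\Lambda_L(\rho)$ tends to infinity if $u<m$, and to zero if $u>m$. For large $L$ we can therefore choose $\rho_L$ with $\Lambda_L(\rho_L)=1$ and $b_L:=\kappa\rho_L\sim m\log L$.

At $\rho_L$, the terms with $j_F<m\alpha_F$ tend to zero. Among the others, let $w_{L,j}$ be the proportion of their sum contributed by faces of dimension $j$. These faces have $\alpha_F=j/m$. Replacing $\rho_L$ by $\rho_L+\beta/\kappa$ multiplies $\lambda$ by $1+o(1)$, so Lemma \ref{l:ratio} gives
\[
\Lambda_L(\rho_L+\beta/\kappa)=\sum_{j\in J}w_{L,j}e^{-j\beta/m}+o(1).
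\]
By Lemma \ref{l:blocks}, for each $\beta$ the absolute difference in \eqref{e:main} has upper limit at most $c(A,\beta)/R$. Now let $R=R(L)$ tend to infinity so slowly that still $b_L\sim m\log L$, and the difference tends to zero for every rational $\beta$. The approximating laws form a tight family with equicontinuous distribution functions, so by monotonicity the convergence is uniform in $\beta$. This proves Theorem \ref{t:res} and the Gumbel limit in Theorem \ref{t:unres}.

For \eqref{e:bL}, return to the field $\Xi$ and define $t$ by $\kappa t^{d+1}=b_L$. Then $\Pr[\tilde\tau_L\le t]\to1/e$. Covering $A_L$ by balls of radius $at^{-d}$ shows that $L^dt^{d^2}q(t-t^{-d})$ is bounded away from zero. Independence at points of $A_L$ more than $4t$ apart shows that $(L/t)^dq(t)$ is bounded. Hence
\[
\Delta(t-t^{-d})-O(\log t)\le d\log L-b_L\le\Delta(t)+O(\log t),
\]
and \eqref{e:bL} follows from \eqref{e:surface}. \qed

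\section{Proof of Theorem \ref{t:slow}}\label{s:slow}

We now assume the hypotheses of Theorem \ref{t:slow}, and let $\Xi$ be the growth field of $\cH_{1,\R^d}$.

\begin{lemm}[Nested walls]\label{l:walls}
For large $t$ we have $q(t)\ge\exp(-c(\log t)^2)$.
\end{lemm}

\begin{proof}
Choose $\delta\in(0,1)$ with $\Pr[\delta v<V\le v]\ge cv^p$ for all $v\in(0,1]$, and put $\eps:=\delta/32$. For $4\le k\le n$ set
\[
t_k:=2^k,\qquad r_k:=4^{-k},\qquad w_k:=r_k/t_k,\qquad\Sigma_k:=\partial B(o,r_k).
\]
For each $z$ in a fixed maximal $\eps$-separated subset of the unit sphere, ask for exactly one seed with
\[
\|x_i-r_kz\|<\eps r_k/2,\qquad s_i\le1,\qquad\delta w_k<v_i\le w_k.
\]
Call it a \emph{guard of rank $k$}. Ask also that there be no other seeds in
\[
\big(B(o,17)\times(0,16]\big)\cup\bigcup_{k=4}^n\big(B(o,2r_k)\times(0,t_k]\big).
\]
This set has volume bounded in $n$. So all these demands are met with probability at least $\prod_{k=4}^ne^{-ck}\ge e^{-cn^2}$. We show that then $\Xi(o)>t_n/2$.

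First, $\Xi\le t_k/8$ on $\Sigma_k$. Indeed, any $y\in\Sigma_k$ is within $2\eps r_k$ of a guard of rank $k$. Leaving that guard at time $1$ with speed $\delta w_k$, we reach $y$ by time $1+t_k/16\le t_k/8$. If $\Xi(y)>t_k/8$, Lemma \ref{l:block} gives a cell of speed less than $\delta w_k$ which meets our segment by that time. Its seed is within $r_k/4$ of $\Sigma_k$, and so is a guard of rank $k$. This contradicts its speed.

Now suppose $o\in C_i$ and $\Xi(o)\le t_n/2$. The path of $C_i$ from $x_i$ to $o$ crosses $\Sigma_k$ by time $t_k/8$ whenever $r_k<\|x_i\|$. A guard of rank $n$ cannot reach $o$ by time $t_n/2$. A guard of rank $k<n$ cannot reach $\Sigma_{k+1}$ before time $t_k/2>t_{k+1}/8$. So $i$ is not a guard. If $\|x_i\|>r_4$, it cannot reach $\Sigma_4$ before time $16$. If $r_{k+1}<\|x_i\|\le r_k$ with $4\le k<n$, it is born after time $t_k>t_{k+1}/8$. If $\|x_i\|\le r_n$, it is born after time $t_n$. Each case is a contradiction.
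\end{proof}

The next lemma shows that a number of slow seeds of order $\log t$, as used above, is necessary.

\begin{lemm}[Delay caused by $N$ slow cells]\label{l:delay}
Let $u,v>0$, $N\in\N$ and $t\ge2^{130N}u$. Suppose that:

(a) at most $N$ seeds in $B(o,2vt)\times(0,t]$ have speed less than $v$;

(b) for $1\le l\le4N$, the shell $\{y:l-1<4N\|y\|/(uv)\le l\}$ contains a seed born by time $u$.

Then $\Xi(o)\le t$.
\end{lemm}

\begin{proof}
Call the seeds in (a) \emph{slow}, and for each put $u_j:=s_j+\|x_j\|/v_j$. For each $j$, the sum of $\min(u_j/h,h/u_j)$ over $h\in\{2^ku:k\in\mathbb Z\}$ is at most $4$. Averaging over $3\le k\le128N+2$, we find $h\in[8u,t]$ with
\begin{equation}\label{e:gap}
\sum_{j\text{ slow}}\min(u_j/h,h/u_j)\le1/32.
\end{equation}
Call a slow seed \emph{early} if $u_j\le h$, and \emph{late} otherwise. We first enclose the late cells in small balls, and then show that the early cells cause little delay.

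For each late seed born by time $h$, take the ball $B(x_j,2v_jh)$. Its interior contains the cell up to time $h$. Since $u_j\ge32h$, we have $\|x_j\|/v_j\ge u_j/2$, so the radius is at most $4(h/u_j)\|x_j\|$. Whenever two balls intersect, replace them by a ball containing both, whose radius is the sum of their radii. We end with finitely many disjoint closed balls $B$. By \eqref{e:gap}, their radii are at most $\eps_B\max_{y\in B}\|y\|$, where $\sum_B\eps_B\le1/8$. Consequently
\begin{equation}\label{e:ratioB}
\max_{y\in B}\|y\|\le\tfrac43\min_{y\in B}\|y\|.
\end{equation}

Let $G$ be the complement of the interiors of these balls. Then $o\in G$. Every $y\in G$ is joined to $o$ by a path in $G$ of length at most $2\|y\|$, obtained from the segment by replacing chords with circular arcs. The balls that meet $B(o,uv)$ have total diameter at most $uv/3$, so they meet at most $4N/3+2N<4N$ of the shells. By (b) and (G1), there is $y_0\in G$ with $\|y_0\|\le uv$ and $\Xi(y_0)\le u$.

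Suppose that $\Xi(o)>h$, and set $w_0:=v$. We construct points $y_k\in G$, and early seeds $j_1,j_2,\dots$ with speeds $w_1>w_2>\cdots$ less than $w_0$, such that
\begin{equation}\label{e:ind}
\Xi(y_k)+2\|y_k\|/w_k\le3u+4(u_{j_1}+\dots+u_{j_k}).
\end{equation}
This holds for $k=0$. The seeds $j_1,\dots,j_k$ are distinct, so by \eqref{e:gap} the right side is at most $3h/8+h/8<h$.

Given $y_k$, leave it at time $\Xi(y_k)$ and travel to $o$ in $G$ at speed $w_k$. By \eqref{e:ind} we arrive before time $h$. Lemma \ref{l:block} gives a point $z\in G\cap C_j$ on our route, with $v_j<w_k$ and with $\Xi(z)$ at most the left side of \eqref{e:ind}. Since $\|z\|\le vh$ and $\|x_j-z\|\le vh$, seed $j$ is slow. Since $z\in G$, it is early.

Put $j_{k+1}:=j$, and let $y_{k+1}$ be the first point of $G$ on the path by which $C_j$ reaches $z$. Then $\Xi(y_{k+1})\le\Xi(z)$. Either $y_{k+1}=x_j$, or both points lie in the same ball $B$. So by \eqref{e:ratioB} we have $2\|y_{k+1}\|/v_j\le4u_j$, which gives \eqref{e:ind} for $k+1$.

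The construction never stops, yet there are at most $N$ slow seeds. Hence $\Xi(o)\le h\le t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:slow}]
For large $t$, put
\[
\zeta:=\min(1,p/2),\qquad v:=t^{(\zeta-d-1)/d},\qquad N:=\lfloor\eps\log t\rfloor,\qquad u:=2^{-130N}t.
\]
Then $v\le1/t$ and $t^{d+1}v^d=t^\zeta$. Fix $\eps>0$ so small that $u^{d+1}v^d/N^d\ge t^{\zeta/2}$ for large $t$.

The number of seeds of speed less than $v$ in $B(z,3vt)\times(0,t]$ is Poisson, with mean $O(t^\zeta v^p)=O(t^{-p/2})$. It exceeds $N$ with probability at most $\exp(-c(\log t)^2)$. A ball of radius $uv/(20N)$ contains no seed born by time $u$ with probability at most $\exp(-ct^{\zeta/2})$. Take a union bound over polynomially many balls of each kind. Outside an event of probability $\exp(-c(\log t)^2)$, the hypotheses of Lemma \ref{l:delay} then hold about every point of $B(o,1)$. Thus
\begin{equation}\label{e:upper}
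q(t)\le\Pr\big[\max_{B(o,1)}\Xi>t\big]\le\exp(-c(\log t)^2).
\end{equation}
With Lemma \ref{l:walls}, this proves the first assertion.

Covering $A_L$ by $O(L^d)$ unit balls and using \eqref{e:upper} gives the upper bound on $\tilde\tau_L$. For the lower bound, let $t=\exp(c\sqrt{\log L})$ with $c$ so small that $q(t)\ge1/L$ for large $L$, as Lemma \ref{l:walls} allows. The set $A_L$ contains at least $c'(L/t)^d$ points at mutual distances greater than $4t$. By independence,
\[
\Pr[\tilde\tau_L\le t]\le(1-1/L)^{c'(L/t)^d}\to0.\qedhere
\]
\end{proof}

\end{document}
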